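\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FN}[1]{\left\|#1\right\|_F}
\newcommand{\FS}[1]{\left\|#1\right\|_F^2}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\SVD}{SVD}

\title{Sharp Relative-Error CUR Matrix Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CUR decomposition summarizes a data matrix by a few of its own columns and
rows. Drineas, Mahoney, and Muthukrishnan showed that such a summary can come
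within a factor $1+\epsilon$ of the best rank-$k$ approximation $A_k$, and
Boutsidis and Woodruff reduced the number of columns and rows to
$O(k/\epsilon)$. In this paper, we find the sharp trade-off between the size of
the summary and its error.

Our main result is a deterministic polynomial time algorithm which, given a
matrix $A$ and any integers $c,r\ge k$, returns at most $c$ columns $C$, at
most $r$ rows $R$, and a matrix $U$ of rank at most $k$ such that
\[
\FS{A-CUR}\le\left(1+\frac{k}{c-k+1}+\frac{k}{r-k+1}\right)\FS{A-A_k}.
\]
The factor is exactly optimal if $c=r=k$ or $k=1$. Its excess over $1$ is
asymptotically optimal, uniformly in $k$, whenever $\min\{c,r\}-k\to\infty$.
The lower bounds hold even if $U$ may have any rank. We also show that
$k+\lceil k/\epsilon\rceil$ columns and rows with
$\FN{A-CUR}\le(1+\epsilon)\FN{A-A_k}$ can be found in input-sparsity time, with
$U$ a generalized inverse of their intersection.

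The upper bounds rest on one fact: the value of a least-squares problem with a
linear constraint is the ratio of the two leading coefficients of a
determinantal polynomial. This allows volume sampling to oversample and to
respect a rank constraint at the same time.
\end{abstract}

\section{Introduction}
\label{sxn:intro}

Suppose that the rows of an $m\times n$ matrix $A$ correspond to objects and its
columns to features. The truncated Singular Value Decomposition (SVD) gives the
most accurate rank-$k$ summary $A_k$ of these data, but each of its basis
vectors mixes all of the objects or all of the features. A CUR decomposition
keeps actual columns $C$ and actual rows $R$ instead, and joins them by a small
matrix $U$. Some accuracy is lost in the exchange, and the basic question is
how much.

Drineas, Mahoney, and Muthukrishnan~\cite{DMM08} proved that
$c=O(k\log k/\epsilon^2)$ columns and $r=O(c\log c/\epsilon^2)$ rows suffice
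for $\FN{A-CUR}\le(1+\epsilon)\FN{A-A_k}$. The best bounds obtained since then
treat two ends of the range by different methods. With
$c,r=O(k/\epsilon)$, Boutsidis and Woodruff~\cite{BW17} achieve the factor
$1+\epsilon$ with $\rank(U)=k$, which is optimal up to constant factors in $c$
and $r$. With $c=r=k$, the squared error can be brought within a factor $2k+2$
of $\FS{A-A_k}$~\cite{CK20,Osi25}. Our main contribution is a single bound that
holds for all $c,r\ge k$, improves on both of these, and comes with matching
lower bounds.

\subsection{Applications}

CUR decompositions have been used to select genetic markers, to compress
hyperspectral images, and to keep approximations of term-document matrices
sparse; see~\cite{DMM08}. In such settings the budget is usually a small
multiple of $k$, and a guarantee that is correct only up to constants says
little about it. Our results show, for instance, that with $c=r=3k$ the
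worst-case ratio of squared errors is below $2$, and that it tends to $2$ as
$k$ grows. For $k=10$ and $\epsilon=0.1$, a case discussed
in~\cite[Section~7]{DMM08}, they show that $c=r=105$ always suffices and that
$c=r=95$ does not.

\subsection{Our Main Results}

Throughout, $1\le k<\rank(A)$, and for an integer $c\ge k$ we write
\[
\tau_c=\frac{k}{c-k+1}.
\]

\begin{definition}
A \emph{CX decomposition} of $A$ with $c$ columns is a product $CX$ in which
$C$ consists of at most $c$ columns of $A$. A \emph{CUR decomposition} with $c$
columns and $r$ rows is a product $CUR$ in which, in addition, $R$ consists of
at most $r$ rows of $A$.
\end{definition}

We begin with columns only.

\begin{theorem}
\label{thm:CX}
For every $A\in\R^{m\times n}$ and $c\ge k$, a deterministic algorithm computes
a CX decomposition with $c$ columns such that $\rank(X)\le k$ and
\[
\FS{A-CX}\le(1+\tau_c)\FS{A-A_k}.
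\]
It runs in $O(ck\cdot\SVD(A))$ time, where $\SVD(A)=mn\min\{m,n\}$.
\end{theorem}

Without the condition $\rank(X)\le k$, this bound is due to Guruswami and
Sinop~\cite{GS12}. Both \cite{BDM14} and \cite{BW17} point out that it is not
clear how to add that condition to their result. The condition matters here,
since it leaves only $k$ directions, rather than $c$, for the rows to fit. Our
main theorem is the following.

\begin{theorem}
\label{thm:CUR}
For every $A\in\R^{m\times n}$ and $c,r\ge k$, a deterministic algorithm
computes a CUR decomposition with $c$ columns and $r$ rows such that
$\rank(U)\le k$ and
\[
\FS{A-CUR}\le(1+\tau_c+\tau_r)\FS{A-A_k}.
\]
It runs in $O((c+r)k\cdot\SVD(A))$ time.
\end{theorem}

Note that the optimal error is paid once, and that the two losses add rather
than multiply. For $c=r=k$ the factor is $2k+1$. For
$c=r=k-1+\lceil k/\epsilon\rceil$ we get
$\FN{A-CUR}\le(1+\epsilon)\FN{A-A_k}$. One further column and one further row
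allow a much faster algorithm, in which $U$ is, as in~\cite{DMM08}, a
generalized inverse of the intersection of $C$ and $R$.

\begin{theorem}
\label{thm:fast}
Let $\epsilon\in(0,1]$ and $c=r=k+\lceil k/\epsilon\rceil$. A randomized
algorithm computes, in time
$O(\nnz(A))+(m+n)\poly(k,1/\epsilon,\log(m+n))$, a CUR decomposition with $c$
columns and $r$ rows such that, with probability at least $0.7$,
\[
\FN{A-CUR}\le(1+\epsilon)\FN{A-A_k}.
\]
The matrix $U$ has rank at most $k$ and is an outer inverse of the intersection
$W$ of $C$ and $R$, i.e., $UWU=U$.
\end{theorem}

Here $\nnz(A)$ is the number of nonzero entries of $A$. To state the lower
bounds, we give a name to the worst-case loss.

\begin{definition}
Let $1+\gamma(k,c,r)$ be the supremum, over all real matrices $A$ of rank
greater than $k$, of the minimum of $\FS{A-CUR}/\FS{A-A_k}$ over all CUR
decompositions with $c$ columns and $r$ rows.
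\end{definition}

The rank of $U$ is unrestricted in this definition. We allow $r=\infty$, with
$\tau_\infty=0$, and this is the CX problem. Theorem~\ref{thm:CUR} gives
$\gamma(k,c,r)\le\tau_c+\tau_r$.

\begin{theorem}
\label{thm:lower}
Let $c,r\ge k$.
\begin{enumerate}
\item[(a)] We have $\gamma(k,c,r)\ge k/c+k/r$.
\item[(b)] If $k=1$ or $c=r=k$, then $\gamma(k,c,r)=\tau_c+\tau_r$.
\item[(c)] We have $\gamma(k,c,r)\ge(1-o(1))(\tau_c+\tau_r)$, where the $o(1)$
term depends only on $\min\{c,r\}-k$ and vanishes as this number grows.
\end{enumerate}
\end{theorem}

Part (a) uses a standard example. It shows that a factor $1+\epsilon$ in the
norm, with $c=r$, requires $c\ge 2k/(2\epsilon+\epsilon^2)\ge k/\epsilon-k/2$.
The substance of the theorem is part (c), which also covers $c=2k$,
$c=k+\sqrt{k}$, and $c=k+\log\log k$, where (a) is far from the truth. With
$r=\infty$, it shows that the bound of Guruswami and Sinop is asymptotically
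sharp in all of these regimes.

\subsection{Summary of Main Technical Result}

Let $Z\in\R^{n\times k}$ have orthonormal columns and let
$B\in\R^{m\times n}$ be arbitrary. We look for a sparse stand-in for $Z$,
namely a matrix $Y\in\R^{n\times k}$ with at most $c$ nonzero rows and
$Z^\top Y=I_k$. Our main technical result, Theorem~\ref{thm:tech}, constructs
one with
\begin{equation}
\label{eqn:tech}
\FS{BY}\le\FS{BZ}+\tau_c\FS{B(I-ZZ^\top)}.
\end{equation}
The nonzero rows of $Y$ tell us which columns to keep. Theorem~\ref{thm:CX}
needs only the case $BZ=0$. For Theorem~\ref{thm:CUR} it is essential that $BZ$
is arbitrary and that $\FS{BZ}$ has coefficient exactly one, because this lets
us cancel the interaction between the column error and the row error.

\subsection{Outline of the Remainder of the Paper}

Section~\ref{sxn:la} fixes notation, and Section~\ref{sxn:prev} describes
earlier work. Sections~\ref{sxn:CX} and~\ref{sxn:CUR} derive the CX and CUR
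algorithms from (\ref{eqn:tech}), which is proved in Section~\ref{sxn:tech}.
Section~\ref{sxn:lower} contains the lower bounds, and
Section~\ref{sxn:conclusion} lists open problems. Two probabilistic lemmas are
proved in Appendix~\ref{sxn:app}.

\section{Review of Linear Algebra}
\label{sxn:la}

We write $[n]=\{1,\dots,n\}$. For an index set $S$, the matrices $M_S$, $M^S$,
and $M_{SS}$ consist of the rows of $M$ in $S$, the columns in $S$, and both,
respectively. The $j$-th row and column are $M_{(j)}$ and $M^{(j)}$, the
Euclidean norm of a vector is $|x|$, the Moore-Penrose inverse is $M^+$, and
$\langle M,N\rangle=\tr(M^\top N)$. The truncated SVD is
$A_k=U_k\Sigma_kV_k^\top$; thus $U_k^\top(A-A_k)=0$ and $(A-A_k)V_k=0$. If $Z$
has orthonormal columns, $Z_\perp$ completes it to an orthogonal matrix
$[Z,Z_\perp]$. If $M$ has full row rank, then every right inverse $N$ of $M$
satisfies
\begin{equation}
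\label{eqn:rightinv}
\FS{N}\ge\FS{M^+}=\tr\,(MM^\top)^{-1}.
\end{equation}

For a positive semidefinite matrix $K$, let $e_j(K)$ be the sum of its
$j\times j$ principal minors, with $e_0=1$. This is also the $j$-th elementary
symmetric polynomial of the eigenvalues. Hence it is invariant under orthogonal
conjugation, and expanding the product on the right shows that
\begin{equation}
\label{eqn:esym}
(j+1)\,e_{j+1}(K)\le\tr(K)\,e_j(K).
\end{equation}
We write $\Gram(M)=\det(M^\top M)$, with value $1$ if $M$ has no columns.
Appending a column $b$ multiplies this number by the squared distance from $b$
to the range of $M$, and hence by at most $|b|^2$. Running times count real
arithmetic operations, and we charge $O(mn\min\{m,n\})$ for an $m\times n$ SVD,
as is customary.

\section{Relationship with Previous Related Work}
\label{sxn:prev}

\subsection{Related Work in Numerical Linear Algebra}

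Much of this literature takes $c=r=k$. Zamarashkin and Osinsky~\cite{ZO18}
obtained the squared-error factor $(k+1)^2$ with $U=W^{-1}$. Cortinovis and
Kressner~\cite{CK20} derandomized this result and gave the factor $2k+2$ with
$U=C^+AR^+$. Osinsky~\cite{Osi25} reached both factors with a single SVD; his
column selection theorem amounts to the case $c=k$, $BZ=0$ of
(\ref{eqn:tech}). For $c,r>k$, the product $(1+\tau_c)(1+\tau_r)$ appears
in~\cite{ZO21} as an average-case bound for random matrices.

Avron and Boutsidis~\cite{AB13} select $c$ rows of an $n\times k$ orthonormal
matrix $Z$ with $\FS{Z_S^+}\le k(n-k+1)/(c-k+1)$. This is our technical problem
for $B=I$. Osinsky~\cite{Osi23} showed that lower bounds on $\FN{Z_S^+}$ give
lower bounds for column approximation, and Lemma~\ref{lem:reduction} below is a
two-sided version of his reduction. His dissertation~\cite{OsiThesis} treats
this circle of problems at length; our comparisons are with the articles cited,
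as we have not consulted its full text.

\subsection{Related Work in Theoretical Computer Science}

Deshpande, Rademacher, Vempala, and Wang~\cite{DRVW06} introduced volume
sampling and proved that $k+1$ is the optimal factor for $k$ columns. Deshpande
and Rademacher~\cite{DR10} derandomized it by conditional expectations, and
Guruswami and Sinop~\cite{GS12} analyzed it for $c>k$ by means of elementary
symmetric polynomials. We use all three ideas. With the rank constraint,
Boutsidis, Drineas, and Magdon-Ismail~\cite{BDM14} obtain the squared-error
factor $1+\epsilon$ from $(2+o(1))k/\epsilon$ columns, where
Theorem~\ref{thm:CX} needs $k-1+\lceil k/\epsilon\rceil$. The lower bound
$1+k/c$ for columns comes from an example of Deshpande and
Vempala~\cite{DV06}; see~\cite{BDM14,GS12}.

Wang and Zhang~\cite{WZ13} improved the CUR theorem of~\cite{DMM08} to
$c=O(k/\epsilon)$ and $r=O(k/\epsilon^2)$. Boutsidis and Woodruff~\cite{BW17}
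then obtained $c,r=O(k/\epsilon)$ and $\rank(U)=k$, both deterministically and
in time with leading term $O(\nnz(A)\log n)$. These methods first build a
coarse approximation and then refine it by adaptive sampling. Their constants
can be tuned as $\epsilon\to0$, but the budget must be split between the
stages, whereas our selection has a single stage on each side.

Song, Woodruff, and Zhong~\cite{SWZ19} reach the leading term $O(\nnz(A))$ by
running a slower algorithm on a preliminary sample. The proof of
Theorem~\ref{thm:fast} follows that plan. It also follows~\cite{BW17,Osi25} in
choosing the rows against a rank-$k$ basis inside the span of $C$. What is new
in that theorem is the number of columns and rows.

Finally, Wang, Luo, and Zhang~\cite{WLZ16} proved the lower bound $1+2k/c$, in
the limit of large dimension, for approximations $CUC^\top$ of positive
semidefinite matrices. Theorem~\ref{thm:lower}(a) extends this to independently
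chosen rows and columns.

\subsection{Very Recent Work on Volume Sampling and Oversampling}

The survey~\cite{EKN26} quotes the $O(k/\epsilon)$ bound of~\cite{BW17} for
relative-error CUR with a rank-$k$ middle factor. De Hoog and
Hegland~\cite{dHH25} use $k$ columns, $r\ge k$ rows, and $U=W^+$, and obtain a
factor that falls from $(k+1)^2$ to $k+1$ as $r$ grows to $m$.
Epperly~\cite{Epp25} relates adaptive randomized pivoting to volume sampling
with exactly $k$ indices. Kozyrev and Osinsky~\cite{KO26} give a fast
derandomization for the problem of~\cite{AB13}. They apply volume sampling to
$Z^\top$ stacked on a vanishing multiple of the identity, which is our limit
$t\to\infty$ below in the case $B=I$.

\section{Our Main Column-Based Matrix Approximation Algorithm}
\label{sxn:CX}

\subsection{Description of the Algorithm}

Algorithm~\ref{alg:CX} converts any rank-$k$ approximation $AZZ^\top$ into a CX
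decomposition. Its subroutine, Algorithm~\ref{alg:tech} of
Section~\ref{sxn:tech}, takes $(Z,B,c)$ and returns a matrix $Y$ with at most
$c$ nonzero rows that satisfies $Z^\top Y=I$ and (\ref{eqn:tech}).

\begin{framed}
\begin{algo}[CX decomposition]
\label{alg:CX}
\emph{Input:} $A$, a matrix $Z\in\R^{n\times k}$ with orthonormal columns, and
$c\ge k$.
\begin{itemize}
\item Let $E=A(I-ZZ^\top)$, and run Algorithm~\ref{alg:tech} on $(Z,E,c)$ to
get $Y$.
\item Let $S$ index the nonzero rows of $Y$. Return $C=A^S$ and
$X=Y_SZ^\top$.
\end{itemize}
\end{algo}
\end{framed}

\subsection{Statement of the Theorem}

Theorem~\ref{thm:CX} is the case $Z=V_k$ of the next result.

\begin{theorem}
\label{thm:CXgen}
The output of Algorithm~\ref{alg:CX} satisfies
\[
\FS{A-CX}\le(1+\tau_c)\FS{E}
\qquad\text{and}\qquad
\FS{(I-CC^+)AZZ^\top}\le\tau_c\FS{E}.
\]
\end{theorem}

\begin{proof}
For any $Y$ with $Z^\top Y=I$ we have $AYZ^\top=AZZ^\top+EYZ^\top$. Since
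$EZ=0$, the matrices $E$ and $EYZ^\top$ are orthogonal, and so
\begin{equation}
\label{eqn:pyth}
\FS{A-AYZ^\top}=\FS{E}+\FS{EY}.
\end{equation}
Now $CX=AYZ^\top$, and (\ref{eqn:tech}) gives $\FS{EY}\le\tau_c\FS{E}$. This
proves the first claim. The second follows because $(I-CC^+)CX=0$ implies
$(I-CC^+)AZZ^\top=-(I-CC^+)EYZ^\top$.
\end{proof}

\noindent\textbf{Remark:} If $A$ is positive semidefinite, one index set serves
for both sides. Take $Z=V_k$ and $P=CC^+$. Then $PA_kP=CUC^\top$ for a positive
semidefinite $U$ of rank at most $k$. Since $\langle E,A_k\rangle=0$ and
$\langle E,PA_kP\rangle\ge0$,
\[
\FS{A-PA_kP}\le\FS{E}+\FS{(I-P)A_k}+\FS{PA_k(I-P)}\le(1+2\tau_c)\FS{A-A_k}.
\]
The hard instances in Section~\ref{sxn:lower} are positive definite, so this
bound is sharp in the same regimes as Theorem~\ref{thm:CUR} with $c=r$.

\subsection{Discussion of the Analysis}

Identities like (\ref{eqn:pyth}) underlie the analyses in~\cite{DMM08,BDM14}.
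There, $Y_S$ is a diagonally weighted pseudoinverse of $Z_S^\top$. When $c>k$,
however, each column of a right inverse has $c-k$ degrees of freedom. We spend
all of them on making $EY$ small.

\section{Our Main Column-Row-Based Matrix Approximation Algorithm}
\label{sxn:CUR}

\subsection{Description of the Algorithm}

Algorithm~\ref{alg:CUR} receives a set of columns and chooses rows to go with
them.

\begin{framed}
\begin{algo}[CUR decomposition]
\label{alg:CUR}
\emph{Input:} $A$, a matrix $C$ of columns of $A$, and integers $r\ge k$.
\begin{itemize}
\item Let $E=A-A_k$, $P=CC^+$, and $L=E^\top PU_k$.
\item Run Algorithm~\ref{alg:tech} on $(U_k,\;E^\top-LU_k^\top,\;r)$ to get
$Y\in\R^{m\times k}$.
\item Let $J$ index the nonzero rows of $Y$. Return $R=A_J$ and
$U=C^+U_kY_J^\top$.
\end{itemize}
\end{algo}
\end{framed}

\subsection{Statement of the Theorem}

\begin{theorem}
\label{thm:CURgen}
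For every $C$, the output of Algorithm~\ref{alg:CUR} has $\rank(U)\le k$ and
\[
\FS{A-CUR}\le(1+\tau_r)\FS{A-A_k}+\FS{(I-CC^+)A_k}.
\]
\end{theorem}

\begin{proof}
Let $B=E^\top-LU_k^\top$ and $F=E^\top Y$. From $E^\top U_k=0$ and
$U_k^\top Y=I$ we get
\[
BU_k=-L,\qquad B(I-U_kU_k^\top)=E^\top,\qquad BY=F-L.
\]
Thus (\ref{eqn:tech}) reads $\FS{F-L}\le\FS{L}+\tau_r\FS{E}$, that is,
\begin{equation}
\label{eqn:cross}
\FS{F}-2\langle L,F\rangle\le\tau_r\FS{E}.
\end{equation}
Next, $CUR=PU_kY^\top A=PA_k+PU_kF^\top$, and therefore
\[
A-CUR=(I-P)A_k+\left(E-PU_kF^\top\right).
\]
The rows of the first term lie in the range of $V_k$. The rows of the second
are orthogonal to that range, because $EV_k=0$ and $F^\top V_k=0$. So the
squared norms add. Finally, by the definition of $L$ and by (\ref{eqn:cross}),
\[
\FS{E-PU_kF^\top}=\FS{E}-2\langle L,F\rangle+\FS{PU_kF^\top}
\le\FS{E}-2\langle L,F\rangle+\FS{F}\le(1+\tau_r)\FS{E}.\qedhere
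\]
\end{proof}

Take $C$ from Algorithm~\ref{alg:CX} with $Z=V_k$. The second claim of
Theorem~\ref{thm:CXgen} gives $\FS{(I-CC^+)A_k}\le\tau_c\FS{A-A_k}$, and the
two calls to Algorithm~\ref{alg:tech} dominate the running time. This proves
Theorem~\ref{thm:CUR}.

\subsection{Discussion of the Analysis}

There are two usual ways to combine one-sided bounds. Adding the two projection
errors counts $\FS{E}$ twice and gives $2+\tau_c+\tau_r$. Approximating the
column approximation by rows gives $(1+\tau_c)(1+\tau_r)$. A direct expansion
avoids both losses, but it produces the cross term $\langle L,F\rangle$, whose
sign is unknown. Shifting $E^\top$ by $LU_k^\top$ makes this term part of the
objective of the row selection, and (\ref{eqn:tech}) shows that doing so costs
nothing.

\subsection{An Input-Sparsity Time Variant}

For Theorem~\ref{thm:fast}, the product bound is enough. We need two tools. The
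first is a theorem of Clarkson and Woodruff~\cite{CW17}: in time
$O(\nnz(A))+(m+n)\poly(k,1/\eta,\log(m+n))$ one can compute a matrix of rank at
most $k$, in factored form, that with probability at least $0.9$ is within
Frobenius distance $(1+\eta)\FN{A-A_k}$ of $A$. The second combines
Algorithm~\ref{alg:tech} with the subspace sampling of~\cite{DMM08}, and is
proved in Appendix~\ref{sxn:app:sample}.

\begin{lemma}
\label{lem:sample}
Let $Z\in\R^{n\times k}$ have orthonormal columns, $c\ge k$, and
$\eta\in(0,1/2]$. In time $O(\nnz(A))+(m+n)\poly(c/\eta)$, a randomized
algorithm finds, with probability at least $0.9$, a matrix $Y$ with at most $c$
nonzero rows such that $Z^\top Y=I$ and
\[
\FS{A-AYZ^\top}\le(1-\eta)^{-3}(1+\tau_c)\FS{A-AZZ^\top}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Put $\eta=\epsilon^2/(16k)$. Let $Z\in\R^{n\times k}$ have orthonormal columns
whose span contains the row space of the Clarkson--Woodruff approximation.
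Apply Lemma~\ref{lem:sample} to $(A,Z,c)$ to get $Y_1$, with nonzero rows $S$.
Factor $AY_1=QN$, where $Q$ has $k'\le k$ orthonormal columns and $N$ has full
row rank. Apply the lemma to $(A^\top,Q,r)$ to get $Y_2$, with nonzero rows
$J$. Return
\[
C=A^S,\qquad R=A_J,\qquad U=(Y_1)_S\,N^+\,(Y_2)_J^\top .
\]
(If $k'=0$, or if a call returns nothing, take $U=0$.) The products involve
only the selected columns and rows, so the running time is as stated.

Since $(Y_2)_J^\top W(Y_1)_S=Y_2^\top AY_1=N$, we have $UWU=U$. Also,
$CUR=QNN^+Y_2^\top A=QY_2^\top A$. With probability at least $0.7$ all three
randomized steps succeed. In that case, using $k'/(r-k'+1)\le\tau_r$ and
$\FN{A-QQ^\top A}\le\FN{A-AY_1Z^\top}$,
\[
\FS{A-CUR}\le\frac{1+\tau_r}{(1-\eta)^3}\FS{A-QQ^\top A}
\le\frac{(1+\tau_r)(1+\tau_c)}{(1-\eta)^8}\FS{A-A_k}.
\]
Finally, $\tau_r=\tau_c\le k\epsilon/(k+\epsilon)\le\epsilon-\epsilon^2/(2k)$,
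so that
$1+\tau_c\le1+\epsilon-8\eta\le(1-4\eta)(1+\epsilon)\le(1-\eta)^4(1+\epsilon)$.
\end{proof}

\noindent\textbf{Remark:} The error of a factored rank-$k$ matrix can be
evaluated in $O(k\nnz(A)+(m+n)k^2)$ time. Keeping the best of
$\lceil\ln(1/\delta)\rceil$ runs therefore lowers the failure probability to
$\delta$, with no change in $c$ or $r$.

\section{An Algorithm for Sparse Constrained $\ell_2$ Regression}
\label{sxn:tech}

\subsection{Description of the Algorithm and Theorem}

Let $Z\in\R^{n\times k}$ have orthonormal columns and let
$B\in\R^{m\times n}$, where $k\le m$. In this section $p=c-k$ and
$E=B(I-ZZ^\top)$. For $t>0$ define
\[
D(t)=\begin{bmatrix}\sqrt t\,Z^\top\\ B\end{bmatrix},
\qquad K(t)=D(t)^\top D(t)=tZZ^\top+B^\top B.
\]
If $|S|=c$, the Cauchy--Binet formula expresses $\det K(t)_{SS}$ as the sum of
the squared $c\times c$ minors of $D(t)^S$. It is therefore a polynomial of
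degree at most $k$ with nonnegative coefficients, which we write as
\[
\det K(t)_{SS}=\alpha_St^k+\beta_St^{k-1}+\cdots.
\]
For $|J|\le c$, let $\alpha(J)$ and $\beta(J)$ be the sums of $\alpha_S$ and of
$\beta_S$ over all $c$-element sets $S\supseteq J$.

\begin{framed}
\begin{algo}[Sparse right inverse]
\label{alg:tech}
\emph{Input:} $Z$, $B$, and $c\ge k$.
\begin{itemize}
\item If $\rank D(1)\le c$, let $S$ index a column basis of $D(1)$, and return
the matrix $Y$ supported on the rows $S$ with $D(1)Y=D(1)Z$.
\item Otherwise start from $S=\emptyset$. While $|S|<c$, add to $S$ an index
$j\notin S$ that minimizes $\beta(S\cup\{j\})/\alpha(S\cup\{j\})$ among those
with $\alpha(S\cup\{j\})>0$.
\item Return a minimizer of $\FN{BY}$ among the matrices $Y$ supported on the
rows $S$ with $Z^\top Y=I$.
\end{itemize}
\end{algo}
\end{framed}

\begin{theorem}
\label{thm:tech}
Algorithm~\ref{alg:tech} runs in $O(ck\cdot\SVD(B))$ time. Its output $Y$ has
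at most $c$ nonzero rows and satisfies $Z^\top Y=I$ and
$\FS{BY}\le\FS{BZ}+\tau_c\FS{E}$.
\end{theorem}

\subsection{Discussion of the Method}

The algorithm derandomizes the distribution $\Pr[S]\propto\alpha_S$. This is
volume sampling after the subspace spanned by $Z$ has been given infinite
weight. It is a fixed-size \emph{extended L-ensemble} in the sense of Tremblay,
Barthelm\'e, Usevich, and Amblard~\cite{TBUA23}, and the first identity in
Lemma~\ref{lem:sum} is the normalization of that ensemble.

The weights depend on both $Z$ and $E$. Volume sampling from $Z$ alone is known
to behave poorly for regression when $c>k$~\cite{DWH18}. Volume sampling from
$A$ itself, as in~\cite{GS12}, may choose sets on which $Z_S$ loses rank. The
limit $t\to\infty$ excludes such sets, and it lets the remaining $p$ indices
adapt to the residual.

\subsection{Proof of Theorem~\ref{thm:tech}}

\subsubsection{Two lemmas on the leading coefficients}

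The first lemma concerns one set $S$, and the second the sum over all sets.

\begin{lemma}
\label{lem:ratio}
If $|S|=c$ and $\alpha_S>0$, then $Z^\top Y=I$ has solutions supported on the
rows $S$, and the minimum of $\FS{BY}$ over them equals $\beta_S/\alpha_S$.
\end{lemma}

\begin{proof}
Since $\alpha_S>0$, some nonzero $c\times c$ minor of $D(1)^S$ uses all $k$
rows of $Z_S^\top$. Hence $Z_S^\top$ has a right inverse. Let
$Y_0\in\R^{c\times k}$ be a right inverse that minimizes $\FN{B^SY_0}$, and let
the columns of $N\in\R^{c\times p}$ be a basis of the kernel of $Z_S^\top$. Put
$F=B^SY_0$ and $H=B^SN$. The right inverses are the matrices $Y_0+N\Theta$, so
the normal equations give $H^\top F=0$. The square matrix $M=[Y_0,N]$ is
invertible, and $Z_S^\top M=[I,0]$. Consequently
\[
M^\top K(t)_{SS}M=\begin{bmatrix}tI_k+F^\top F&0\\0&H^\top H\end{bmatrix}.
\]
Thus $\det K(t)_{SS}$ is a constant multiple of
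$\det(tI_k+F^\top F)=t^k+\FS{F}t^{k-1}+\cdots$.
\end{proof}

\begin{lemma}
\label{lem:sum}
Let $c\le n$, and write $e_j=e_j(E^\top E)$. Then
\[
\alpha(\emptyset)=e_p
\qquad\text{and}\qquad
\beta(\emptyset)\le\FS{BZ}\,e_p+k\,e_{p+1}.
\]
\end{lemma}

\begin{proof}
The two numbers are the coefficients of $t^k$ and $t^{k-1}$ in $e_c(K(t))$,
which is unchanged if we conjugate $K(t)$ by $[Z,Z_\perp]$. With $F=BZ$ and
$H=BZ_\perp$, the conjugated matrix is $[F,H]^\top[F,H]$ with $t$ added to its
first $k$ diagonal entries. Expanding each principal minor in these entries
gives
\[
e_c(K(t))=\sum_{\substack{I\subseteq[k],\ J\subseteq[n-k]\\|I|+|J|=c}}
\ \sum_{I'\subseteq I}t^{|I|-|I'|}\Gram\big([F^{I'},H^J]\big).
\]
Since $E=HZ_\perp^\top$, we have $\sum_{|J|=j}\Gram(H^J)=e_j$.

The power $t^k$ requires $I=[k]$, $I'=\emptyset$, and $|J|=p$, and these terms
sum to $e_p$. The power $t^{k-1}$ arises in two ways. The terms with $|I|=k-1$,
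$I'=\emptyset$, and $|J|=p+1$ sum to $ke_{p+1}$. The terms with $I=[k]$,
$I'=\{i\}$, and $|J|=p$ are each at most $|F^{(i)}|^2\Gram(H^J)$, so they sum
to at most $\FS{F}e_p$.
\end{proof}

\subsubsection{Proof of the error bound}

If $\rank D(1)\le c$, the output satisfies $Z^\top Y=I$ and $BY=BZ$, and we are
done. Otherwise, since $\rank D(1)=k+\rank E$, we have $\rank E>p$. Hence $c<n$
and $e_p>0$. By Lemma~\ref{lem:sum} and (\ref{eqn:esym}),
\begin{equation}
\label{eqn:start}
\frac{\beta(\emptyset)}{\alpha(\emptyset)}\le\FS{BZ}+k\frac{e_{p+1}}{e_p}
\le\FS{BZ}+\frac{k}{p+1}\FS{E}.
\end{equation}
Suppose that $|S|<c$ and $\alpha(S)>0$. Counting each $c$-element superset of
$S$ once for each of its new elements gives
\[
\sum_{j\notin S}\alpha(S\cup\{j\})=(c-|S|)\,\alpha(S),
\qquad
\sum_{j\notin S}\beta(S\cup\{j\})=(c-|S|)\,\beta(S).
\]
All terms are nonnegative. So some $j$ has $\alpha(S\cup\{j\})>0$ and a ratio
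no larger than $\beta(S)/\alpha(S)$. By induction, the final set has
$\alpha_S>0$, and $\beta_S/\alpha_S$ is at most the right-hand side of
(\ref{eqn:start}). Lemma~\ref{lem:ratio} now gives the bound.

\subsubsection{Proof of the running time}

Fix the current set $S$ and a value $t>0$, and let $h=c-|S|$. Let $D'$ be
obtained by projecting every column of $D(t)$ onto the orthogonal complement of
the range of $D(t)^S$. Let $\lambda_l$ and $v_l$ be its squared singular values
and right singular vectors. For $j\notin S$,
\[
\sum_{\substack{S'\supseteq S\cup\{j\}\\|S'|=c}}\det K(t)_{S'S'}
=\det K(t)_{SS}\sum_{\substack{J\ni j\\|J|=h}}\Gram(D'^J)
=\det K(t)_{SS}\sum_l\lambda_l\,(v_l)_j^2\,e_{h-1}(\lambda_{-l}),
\]
where $e_{h-1}(\lambda_{-l})$ is the elementary symmetric polynomial of all the
$\lambda$'s but the $l$-th. For the first equality, note that sets $J$ meeting
$S$ contribute zero. For the second, multiply column $j$ of $D'$ by
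$\sqrt{1+s}$ and differentiate $e_h(D'^\top D')=e_h(D'D'^\top)$ at $s=0$,
evaluating the latter in the basis of left singular vectors.

Put $\rho=\min\{n,m+k\}$, so that $c<\rho$. All the numbers
$e_{h-1}(\lambda_{-l})$ can be found in $O(\rho h)$ time from truncated prefix
and suffix products of the polynomials $1+\lambda_lx$. Hence the displayed sums
cost $O(\SVD(B))$ for all $j$ together. Evaluating them at $t=1,\dots,k+1$ and
interpolating yields every $\alpha(S\cup\{j\})$ and $\beta(S\cup\{j\})$. There
are $c$ rounds, and the first and last steps of the algorithm cost
$O(\SVD(B))$. This completes the proof of Theorem~\ref{thm:tech}. \qed

\section{Lower Bounds}
\label{sxn:lower}

In this section we prove Theorem~\ref{thm:lower}. By symmetry, we assume that
$c\le r$.

\subsection{Reduction to Sparse Right Inverses}

Let $V\in\R^{n\times k}$ have orthonormal columns, with $d=n-k\ge1$. Define
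\[
\phi_c(V)=\min\left\{\FS{V_\perp^\top Y}:\ V^\top Y=I,\ Y\text{ has at most $c$
nonzero rows}\right\}.
\]
Every such $Y$ has the form $V+V_\perp\Theta$, and the objective equals
$\FS{\Theta}=\FS{Y}-k$.

\begin{lemma}
\label{lem:reduction}
We have $\gamma(k,c,r)\ge(\phi_c(V)+\phi_r(V))/d-\min\{1,c/d\}$. If $c=k$, the
last term may be omitted.
\end{lemma}

\begin{proof}
Let $A=tVV^\top+V_\perp V_\perp^\top$ with $t\to\infty$, so that
$\FS{A-A_k}=d$. An optimal CUR decomposition can be written as $M=A\Xi A$,
where $\Xi$ has at most $c$ nonzero rows and at most $r$ nonzero columns. Let
$M_{ij}$ be the blocks of $M$ in the basis $[V,V_\perp]$. Then
\[
\FS{tI-M_{11}}+\FS{M_{21}}+\FS{M_{12}}+\FS{I_d-M_{22}}\le(1+\gamma(k,c,r))\,d.
\]
The right-hand side is finite and independent of $t$. Hence $M_{11}=tI+O(1)$,
while $M_{12}$ and $M_{21}$ are bounded.

We have $M_{11}=t^2V^\top\Xi V$ and $M_{21}=tV_\perp^\top\Xi V$. So
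$Y=t^2\,\Xi VM_{11}^{-1}$ has at most $c$ nonzero rows, $V^\top Y=I$, and
$V_\perp^\top Y=tM_{21}M_{11}^{-1}=M_{21}+O(1/t)$. This gives
$\FS{M_{21}}\ge\phi_c(V)-O(1/t)$, and transposing gives
$\FS{M_{12}}\ge\phi_r(V)-O(1/t)$. Since $\rank M_{22}\le c$, we also have
$\FS{I_d-M_{22}}\ge d-\min\{d,c\}$. If $c=k$, then $M$ has rank $k$, so
$M_{22}=M_{21}M_{11}^{-1}M_{12}=O(1/t)$ and $\FS{I_d-M_{22}}\to d$.
\end{proof}

\subsection{Proof of Parts (a) and (b)}

We use variants of the examples in~\cite{DV06} and~\cite{DRVW06}. Let $n$ be a
multiple of $k$, and let $V$ be a stack of $n/k$ copies of $\sqrt{k/n}\,I_k$.
If $V^\top Y=I$ and $Y$ is supported on a set $S$ of at most $c$ rows, then
\[
k=\langle V_S,Y_S\rangle\le\sqrt{ck/n}\,\FN{Y}.
\]
Thus $\phi_c(V)\ge kn/c-k$, and likewise for $r$. Letting $n\to\infty$ in
Lemma~\ref{lem:reduction} proves (a). For $k=1$ we have $\tau_c=1/c$ and
$\tau_r=1/r$, so this also proves the first case of (b).

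For $c=r=k$, let $n=k+1$ and let $V_\perp$ be the vector with all entries
$1/\sqrt n$. A feasible $Y=V+V_\perp\Theta$ has a zero row $j$, whence
$\FS{\Theta}=n|V_{(j)}|^2=n(1-1/n)=k$. Lemma~\ref{lem:reduction} gives
$\gamma(k,k,k)\ge2k$.

\subsection{Proof of Part (c)}

We need a matrix $V$ for which the best set of rows is hardly better than a
typical one. Gaussian matrices have this property, by the following lemma,
which is proved in Appendix~\ref{sxn:app:gauss}. Here ``Gaussian'' means that
the entries are independent standard normal variables.

\begin{lemma}
\label{lem:gauss}
Let $G$ be an $(a+u)\times a$ Gaussian matrix, where $a,u\ge1$, and let
$\eta\in(0,1/2)$. Then
\[
\Pr\left[\tr\,(G^\top G)^{-1}<(1-2\eta)\frac{a}{u+1}\right]
\le\exp\left(-\frac{\eta^5au^4}{8(a+u)^3}\right).
\]
\end{lemma}

Let $p=c-k$ and $q=r-k\ge p$. All asymptotic notation refers to $p\to\infty$
and is uniform in the other parameters. Suppose that $u\ge p$ and
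$\sqrt p\le a\le p^{1.3}$. Then
\[
\frac{au^4}{(a+u)^4}\ge\frac1{16}\min\left\{a,\frac{u^4}{a^3}\right\}
\ge\frac{p^{0.1}}{16}.
\]
With $\eta=p^{-0.01}$, the probability in Lemma~\ref{lem:gauss} is therefore at
most $\exp(-(a+u)p^{0.05}/128)$. By a union bound, in any family of at most
$p^{3(a+u)}$ Gaussian matrices of size $(a+u)\times a$, not necessarily
independent, with probability $1-o(1)$ every member satisfies
\begin{equation}
\label{eqn:union}
\tr\,(G^\top G)^{-1}\ge(1-o(1))\frac{a}{u+1}.
\end{equation}
We also use the bound
$\Pr[\sigma_{\min}(G)\le\sqrt N-\sqrt a-x]\le e^{-x^2/2}$ for an $N\times a$
Gaussian matrix~\cite[Theorem~II.13]{DS01}. It shows that
$G^\top G\succeq(1-o(1))NI$ with probability $1-o(1)$ when $a=o(N)$.

If $q\le p^{1.05}$, let $u$ range over $\{p,q\}$ in what follows. If
$q>p^{1.05}$, then $\tau_r=o(\tau_c)$; in that case take only $u=p$, and use
$\phi_r(V)\ge0$. There are three ranges of $k$.

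\medskip\noindent\emph{Case 1: $k\le\sqrt p$.} Here $k/c=(1-o(1))\tau_c$ and
$k/r=(1-o(1))\tau_r$, so part (a) applies.

\medskip\noindent\emph{Case 2: $\sqrt p<k\le p^{1.3}$.} Let $n=p^3$, and let
$G$ be an $n\times k$ Gaussian matrix. Fix an outcome for which
$G^\top G\succeq(1-o(1))nI$ and for which (\ref{eqn:union}) holds, with $a=k$,
for each of the at most $n^{k+u}$ submatrices $G_S$ with $|S|=k+u$. Put
$V=G(G^\top G)^{-1/2}$. If $V^\top Y=I$ and $Y$ is supported on such a set $S$,
then by (\ref{eqn:rightinv}),
\[
\FS{Y}\ge\tr\,(V_S^\top V_S)^{-1}
=\tr\left((G_S^\top G_S)^{-1}G^\top G\right)\ge(1-o(1))\frac{nk}{u+1}.
\]
Hence $\phi_{k+u}(V)/d\ge(1-o(1))\tau_{k+u}-k/d$. Both $k/d$ and $c/d$ are
$O(p^{-1.7})=o(\tau_c)$, so Lemma~\ref{lem:reduction} gives the claim.

\medskip\noindent\emph{Case 3: $k>p^{1.3}$.} Now there may be too many subsets
for a union bound. We build $V_\perp$ instead of $V$, and we keep the number of
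distinct subsets small by repeating rows. Let $d=\lceil p^{1.1}\rceil$,
$N=\lceil p^{1.2}\rceil$, and $n=k+d$, and let $G$ be an $N\times d$ Gaussian
matrix. Fix an outcome for which $G^\top G\succeq(1-o(1))NI$ and for which
(\ref{eqn:union}) holds, with $a=d-u$, for the transpose of each of the at most
$N^{a}$ submatrices formed by $a$ distinct rows of $G$.

Let $H\in\R^{n\times d}$ list the rows of $G$ cyclically. Since $N=o(n)$,
\[
H^\top H\succeq\lfloor n/N\rfloor\,G^\top G\succeq(1-o(1))nI.
\]
Let $Q=H(H^\top H)^{-1/2}$, and choose $V$ so that $V_\perp=Q$.

Let $Y=V+Q\Theta$ have at most $k+u$ nonzero rows. Then it vanishes on a set
$J$ of $a=d-u$ rows, and so $Q_J\Theta=-V_J$. The rows of $[V_J,Q_J]$ are
orthonormal. Therefore
\[
Q_J\cdot[-\Theta,\,I_d]\,[V_J,Q_J]^\top=V_JV_J^\top+Q_JQ_J^\top=I_a,
\]
which exhibits a right inverse of $Q_J$ with squared norm at most
$\FS{\Theta}+d$. In particular, $Q_J$ has full row rank, so $H_J$ consists of
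$a$ distinct rows of $G$. Since $Q_JQ_J^\top=H_J(H^\top H)^{-1}H_J^\top$, it
follows from (\ref{eqn:rightinv}) and (\ref{eqn:union}) that
\[
\FS{\Theta}+d\ge\tr\,(Q_JQ_J^\top)^{-1}
\ge(1-o(1))\,n\,\tr\,(H_JH_J^\top)^{-1}\ge(1-o(1))\frac{n(d-u)}{u+1}.
\]
As $u=o(d)$ and $n\ge k$, this gives
$\phi_{k+u}(V)/d\ge(1-o(1))\tau_{k+u}-1$. By Lemma~\ref{lem:reduction},
$\gamma(k,c,r)\ge(1-o(1))(\tau_c+\tau_r)-3$. Since
$\tau_c\ge p^{0.3}/2$, the last term is $o(\tau_c)$. This completes the proof
of Theorem~\ref{thm:lower}. \qed

\medskip\noindent\textbf{Remark:} Choose $p_0$ so that the $o(1)$ term in (c)
is at most $1/2$ whenever $\min\{c,r\}-k\ge p_0$. Since $\gamma$ is
nonincreasing in $c$ and $r$,
\[
\gamma(k,c,r)\ge\gamma(k,c+p_0,r+p_0)\ge\frac{\tau_c+\tau_r}{2(p_0+1)}.
\]
So the loss in Theorem~\ref{thm:CUR} is within an absolute constant factor of
optimal for all parameters.

\section{Conclusion}
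\label{sxn:conclusion}

Restricting a rank-$k$ approximation to $c$ actual columns and $r$ actual rows
raises its squared error by a fraction of at most $k/(c-k+1)+k/(r-k+1)$. This
is the exact worst case when $c=r=k$ or $k=1$, and it is the asymptotic worst
case whenever the oversampling on both sides grows. Several questions remain.
\begin{itemize}
\item What is the exact value of $\gamma(k,c,r)$ for bounded oversampling, for
example when $c=r=k+1$ and $k\ge2$? We have determined it only up to a constant
factor.
\item If $U$ must be an outer inverse of the intersection, can the factor
$(1+\tau_c)(1+\tau_r)$ be improved?
\item Can Theorem~\ref{thm:CUR} be attained at the cost of a single SVD, and by
a numerically stable procedure? We have not tested the algorithms in floating
point arithmetic.
\item Is there an equally sharp trade-off for other Schatten norms?
\end{itemize}

\appendix
\section{Two Probabilistic Lemmas}
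\label{sxn:app}

\subsection{Proof of Lemma~\ref{lem:sample}}
\label{sxn:app:sample}

Let $E=A(I-ZZ^\top)$, which is never formed, and let
$\pi_j=|Z_{(j)}|^2/k$. Put $\ell=\lceil6/\eta\rceil$ and
$s=\lceil40\ell k^2/\eta^2\rceil$. A \emph{trial} draws a matrix
$\Omega\in\R^{n\times s}$ with independent columns, each of which equals, with
probability $\pi_j$, the $j$-th coordinate vector divided by $\sqrt{s\pi_j}$.
Set
\[
Z'=\Omega^\top Z,\qquad G=Z'^\top Z',\qquad
B=A\Omega(I-Z'Z'^+)=E\Omega(I-Z'Z'^+).
\]
The matrices $G$ and $E\Omega Z'$ are averages of $s$ independent copies of
$Z_{(j)}^\top Z_{(j)}/\pi_j$ and of $E^{(j)}Z_{(j)}/\pi_j$, whose means are $I$
and $EZ=0$. Bounding variances by second moments, and computing the last
expectation directly, we get
\[
\Ex\FS{G-I}\le\frac{k^2}{s},\qquad
\Ex\FS{E\Omega Z'}\le\frac ks\FS{E},\qquad
\Ex\FS{E\Omega}\le\FS{E}.
\]

Run $\ell$ independent trials, and keep one with the smallest $\FN{B}$. By
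Markov's inequality and a union bound, except with probability $0.05$, every
trial has
\[
G\succeq(1-\eta)I\qquad\text{and}\qquad\FN{E\Omega Z'}\le\eta\FN{E}.
\]
Except with probability $(1+\eta)^{-\ell}\le e^{-3}<0.05$, some trial has
$\FS{E\Omega}\le(1+\eta)\FS{E}$, and then the trial that we keep has
$\FS{B}\le(1+\eta)\FS{E}$. Assume that both events occur. (If $G$ is singular,
the algorithm returns nothing.)

The matrix $\tilde Z=Z'G^{-1/2}$ has orthonormal columns, and $B\tilde Z=0$.
Run Algorithm~\ref{alg:tech} on $(\tilde Z,B,c)$ to get $\tilde Y$, and return
$Y=\Omega\tilde YG^{-1/2}$. This matrix has at most $c$ nonzero rows, and
$Z^\top Y=G^{1/2}\tilde Z^\top\tilde YG^{-1/2}=I$. From
$E\Omega=B+E\Omega\tilde Z\tilde Z^\top$ we obtain
$EY=B\tilde YG^{-1/2}+E\Omega Z'G^{-1}$. Hence, by Theorem~\ref{thm:tech},
\[
\FN{EY}\le\left(\sqrt{\frac{\tau_c(1+\eta)}{1-\eta}}+\frac{\eta}{1-\eta}\right)
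\FN{E}\le\frac{\sqrt{\tau_c}+\eta}{1-\eta}\FN{E}.
\]
Since $1+(\sqrt{\tau_c}+\eta)^2\le(1+\tau_c)(1+\eta+\eta^2)\le(1+\tau_c)/(1-\eta)$,
the error bound follows from (\ref{eqn:pyth}). After one pass to index the
entries of $A$ by column, the algorithm touches only $Z$ and $\ell s$ columns
of $A$. This gives the running time. \qed

\subsection{Proof of Lemma~\ref{lem:gauss}}
\label{sxn:app:gauss}

We use two standard facts; see~\cite[Section~10.1]{HMT11}. First, a $b\times j$
Gaussian matrix $H$ with $b\ge j+2$ has $\Ex\tr\,(H^\top H)^{-1}=j/(b-j-1)$.
Second, if $f$ is $\Lambda$-Lipschitz in the Frobenius norm, then
$\Pr[f(G)\le\Ex f(G)-x]\le\exp(-x^2/(2\Lambda^2))$.

Let $b=a+u$ and $s=\eta u^2/b$, and consider
$f(G)=\tr\,(G^\top G+sI)^{-1}\le\tr\,(G^\top G)^{-1}$. Its gradient is
$-2G(G^\top G+sI)^{-2}$. Since $4\sigma^2s\le(\sigma^2+s)^2$, the squared norm
of the gradient is
\[
\sum_{i=1}^a\frac{4\sigma_i^2}{(\sigma_i^2+s)^4}\le\frac{a}{s^3},
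\]
where the $\sigma_i$ are the singular values of $G$. So we may take
$\Lambda^2=a/s^3$.

Let $g$ be a column of $G$, and let $H$ consist of the other $a-1$ columns. By
the Schur complement formula, the corresponding diagonal entry of
$(G^\top G+sI)^{-1}$ is the reciprocal of
$s+g^\top\big(I-H(H^\top H+sI)^{-1}H^\top\big)g$. This positive variable has
expectation
\[
s+b-(a-1)+s\,\Ex\tr\,(H^\top H+sI)^{-1}
\le u+1+s\left(1+\frac{a-1}{u}\right)\le(1+\eta)(u+1).
\]
By Jensen's inequality, $\Ex f(G)\ge(1-\eta)a/(u+1)$. Apply the concentration
inequality with $x=\eta a/(u+1)$. The exponent is
\[
\frac{x^2s^3}{2a}=\frac{\eta^5au^6}{2(u+1)^2b^3}\ge\frac{\eta^5au^4}{8b^3},
\]
as required. \qed

\end{document}
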